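\documentclass[11pt]{amsart}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newcommand{\sm}{\setminus}
\newcommand{\eps}{\varepsilon}

\title{Sumner's universal tournament conjecture with an explicit threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Sumner conjectured that every directed tree on $n$ vertices occurs in every tournament on $2n-2$ vertices. K\"uhn, Mycroft and Osthus confirmed this for $n$ beyond an unspecified threshold coming from the regularity lemma. We prove it for all $n\ge 10^{18}$, in a stronger form: if the tree has $k$ leaves, then $\max\{n+k-1,(2-10^{-8})n\}$ vertices suffice. For every $n$ we show that $\min\{12n/5+3,\,2n+12\sqrt{n\log n}\}$ vertices suffice, which improves on the recent bound $\lceil(18n-23)/7\rceil$ of Ai and Lian once $n\ge43$. We also prove the conjecture for all caterpillars.
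\end{abstract}

\maketitle

\section{Introduction}

\subsection{Introduction}

Call a directed tree \emph{$N$-unavoidable} if it occurs in every tournament on at least $N$ vertices. Sumner's conjecture from 1971 asserts that every directed tree on $n\ge2$ vertices is $(2n-2)$-unavoidable. Havet and Thomass\'e (see~\cite{H}) conjectured more precisely that it is $(n+k-1)$-unavoidable, where $k$ is its number of leaves. K\"uhn, Mycroft and Osthus~\cite{KMO} proved Sumner's conjecture for all $n\ge n_0$. Their proof relies on the regularity lemma and gives no value for $n_0$. Our main result makes the threshold explicit, and lowers the number of vertices for every tree which is not a star.

\begin{theo}\label{main}
Let $T$ be a directed tree with $n\ge10^{18}$ vertices and $k$ leaves. Then every tournament on at least
$$\max\{n+k-1,\ (2-10^{-8})n\}$$
vertices contains a copy of $T$.
\end{theo}

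So for $n\ge 10^{18}$ Sumner's conjecture holds, and so does the conjecture of Havet and Thomass\'e whenever $k\ge(1-10^{-8})n+1$. In this range of $k$ the theorem is within one vertex of the truth, by the following standard example. Attach $k-1$ outneighbours to the end of a directed path on $n-k+1$ vertices. This tree does not occur in the tournament on $n+k-3$ vertices in which $n-k$ vertices send all their edges to a regular tournament on the other $2k-3$.

A second line of work seeks bounds valid for every $n$. The first linear one is due to H\"aggkvist and Thomason~\cite{HT}. Median orders led to improvements by Havet and Thomass\'e~\cite{HTh}, El Sahili~\cite{ES} and Dross and Havet~\cite{DH}. The best bound so far, $\lceil(18n-23)/7\rceil$, is due to Ai and Lian~\cite{AL}, whose argument gives the coefficient $12/5$ when all leaves point the same way. Our next theorem improves on their bound for every $n\ge43$. (Logarithms are natural.)

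\begin{theo}\label{alln}
Let $T$ be a directed tree on $n\ge2$ vertices. Then
\begin{itemize}
\item[(i)] $T$ is $(12n/5+3)$-unavoidable, and
\item[(ii)] $T$ is $(2n+12\sqrt{n\log n})$-unavoidable.
\end{itemize}
\end{theo}

Sumner's conjecture is known for every $n$ for some classes of trees, including outbranchings~\cite{HTh}, antidirected trees~\cite{RS,SSW} and certain caterpillars~\cite{RW}. (A \emph{caterpillar} is a tree whose non-leaf vertices form a path.) The method behind Theorem~\ref{alln}(i) handles all caterpillars.

\begin{theo}\label{cater}
Every orientation of a caterpillar on $n\ge2$ vertices is $(2n-2)$-unavoidable.
\end{theo}

We do not prove Sumner's conjecture in full: for general trees on fewer than $10^{18}$ vertices it remains open.

The closest results on the conjecture of Havet and Thomass\'e are due to Benford and Montgomery. They showed that $n+O(k)$ vertices suffice, that $n+k-2$ suffice if $n$ is large compared with $k$~\cite{BM1}, and that $n+k+o(n)$ suffice in general~\cite{BM2}. We do not use these results, the main theorem of~\cite{KMO}, or the regularity lemma. We do use the following three theorems. An \emph{outbranching} is a rooted tree with all edges directed away from the root, and an \emph{inbranching} is its reverse.

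\begin{theo}[El Sahili~\cite{ES}]\label{es}
Every directed tree on $n\ge2$ vertices is $(3n-3)$-unavoidable.
\end{theo}

\begin{theo}[Dross and Havet~\cite{DH}]\label{dh}
Let $T$ be a directed tree with $n\ge2$ vertices and $k$ leaves.
\begin{itemize}
\item[(i)] $T$ is $(3(n+k)/2-2)$-unavoidable.
\item[(ii)] $T$ is $(21n/8-47/16)$-unavoidable.
\item[(iii)] If $T$ is an inbranching or an outbranching with $k'$ leaves other than its root, then $T$ is $(n+k'-1)$-unavoidable.
\end{itemize}
\end{theo}

\begin{theo}[R\'edei~\cite{R}; Havet and Thomass\'e~\cite{HTpaths}]\label{paths}
An orientation of the path on $n$ vertices is $n$-unavoidable if it is a directed path, or if $n\notin\{3,5,7\}$.
\end{theo}

\subsection{Outline of the proofs}

As in~\cite{HT,KMO}, we first embed a core $H$ of $T$, chosen so that the components of $T-H$ are small. Section~\ref{sec:defs} introduces this core and the other basic tools.

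In Section~\ref{sec:any} we prove Theorems~\ref{alln}(i) and~\ref{cater}. We split the tournament $G$ into a set $A$ of vertices of large outdegree and a set $B$ of vertices of large indegree. Outneighbours of vertices of $A$ and inneighbours of vertices of $B$ can always be found at the very end. So the only parts of $T-H$ which need care are inbranchings hanging from $A$ and outbranchings hanging from $B$. These are embedded along separate median orders of $G[A]$ and $G[B]$, and so cannot obstruct each other.

The proof of Theorem~\ref{main} then has three steps.
\begin{itemize}
\item In Section~\ref{sec:dom} we find a set of little more than $2z$ vertices which contains $z$ inneighbours of every other vertex. This replaces the regularity lemma. It deals with trees whose core is large, gives Theorem~\ref{alln}(ii), and lets us treat the incomponents and outcomponents of $H$ separately.
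\item In Section~\ref{sec:small} we consider a small core with outcomponents only. We show that there is room to spare unless the tree is almost a star.
\item This leaves trees in which almost all vertices are leaves attached to one or two vertices. In Section~\ref{sec:fans} we prove the bound $n+k-1$ for these.
\end{itemize}
The steps are combined in Section~\ref{sec:main}.

Several ideas are borrowed. Lemma~\ref{median} is the median order argument of~\cite{HTh}. Lemma~\ref{dom} rounds the optimal strategies of the tournament game studied by Fisher and Ryan~\cite{FR}. A rounded fractional dominating set was also used to attach leaves by Fan, Lu and Chen~\cite{FLC}, in their work on Burr's conjecture. From~\cite{KMO} we take the device of sending small branches to the opposite neighbourhood of a vertex, and that of embedding a maximal branching first. The treatment of the directed path in Lemma~\ref{twofans} is also modelled on~\cite{KMO}.

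\section{Definitions and basic tools}\label{sec:defs}

\subsection{Notation}

We write $|G|$ for the order of a digraph $G$. The outneighbourhood and inneighbourhood of $v$ are $N^+(v)$ and $N^-(v)$, and their sizes are $d^+(v)$ and $d^-(v)$. A tree with one vertex has no leaves.

Let $H$ be a subtree of a directed tree $T$, possibly a single vertex. A component of $T-H$ is an \emph{outcomponent} of $H$ if the edge joining it to $H$ is directed away from $H$, and an \emph{incomponent} otherwise. An \emph{outfan at $q$} is a set of leaves of $T$ which are outneighbours of $q$, and an \emph{infan} is defined in the same way with inneighbours. The \emph{dual} of a statement is obtained by reversing all edges of both the tree and the tournament.

\subsection{The core tree}

We use a variant of the heart of~\cite{HT} and the core tree of~\cite{KMO}. For an integer $d\ge1$, a \emph{$d$-core} of $T$ is a minimal non-empty subtree $H$ such that each component of $T-H$ has at most $d$ vertices.

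\begin{prop}\label{core}
Let $H$ be a $d$-core of a tree $T$ on $n$ vertices. Then $H$ has at most $(n-|H|)/d$ leaves. If $|H|\ge2$, then no vertex of $H$ is a leaf of $T$.
\end{prop}

\begin{proof}
Let $u$ be a leaf of $H$. By minimality, the component of $T-(H-u)$ containing $u$ has more than $d$ vertices. So the components of $T-H$ attached to $u$ have at least $d$ vertices in total. Both statements follow.
\end{proof}

\subsection{Almost-regular tournaments}

A set of $m$ vertices in a tournament spans $\binom m2$ edges. This gives the following facts, which we use without comment along with their duals. At most $2r+1$ vertices have outdegree at most $r$. If $D\ge1$ is an integer, then any tournament on at least $2D$ vertices has a vertex of outdegree at least $D$.

The next lemma shows that if no outdegree is much above the average, then many vertices have neighbours of both kinds on both sides of a vertex $x$.

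\begin{lemma}\label{flex}
Let $\gamma\ge2$, $s\ge\gamma+1$ and $\mu\ge0$. Let $G$ be a tournament on at least $2s$ vertices in which every outdegree is at most $s+\gamma$, and let $x$ be a vertex of maximum outdegree. Call $v$ \emph{$\mu$-flexible} if $d^+(v)\ge s-4\gamma$ and $v$ has at least $\mu$ inneighbours and at least $\mu$ outneighbours in each of $N^+(x)$ and $N^-(x)$. Then each of $N^+(x)$ and $N^-(x)$ has at least $s-\gamma-1$ vertices, of which at least $s/2-4\mu-19\gamma$ are $\mu$-flexible.
\end{lemma}

\begin{proof}
Every indegree is at least $s-\gamma-1$, so $s-\gamma-1\le d^-(x)\le d^+(x)\le s+\gamma$. Since $|G|\ge2s\ge s+\gamma+1$, we have
$$\sum_{v}(s+\gamma-d^+(v))=|G|\left(s+\gamma+\frac12-\frac{|G|}2\right)\le s(2\gamma+1).$$
The summands are non-negative. So at most $s(2\gamma+1)/(5\gamma)\le s/2$ vertices have outdegree less than $s-4\gamma$.

Let $X$ be one of the two neighbourhoods of $x$ and let $X'$ be the other. All but at most $4\mu+16\gamma+2$ vertices of $X$ have at least $\mu+5\gamma$ inneighbours and at least $\mu+3\gamma$ outneighbours in $X$. Let $v$ be such a vertex with $d^+(v)\ge s-4\gamma$. As $|X|\le s+\gamma$, the vertex $v$ has at most $s-4\gamma-\mu-1$ outneighbours and at most $s-2\gamma-\mu-1$ inneighbours in $X$. Allowing for $x$ itself, $v$ has at least $\mu$ outneighbours and at least $\mu+\gamma-1$ inneighbours in $X'$, and so is $\mu$-flexible. The number of such $v$ is at least
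$$(s-\gamma-1)-s/2-(4\mu+16\gamma+2)\ge s/2-4\mu-19\gamma.\qedhere$$
\end{proof}

\subsection{Extending an embedding}

By Theorem~\ref{es}, any tree on $c\ge1$ vertices can be embedded in any $3c$ vertices of a tournament. We use this repeatedly, often in the following form.

\begin{lemma}\label{extend}
Suppose that a subtree $T'$ of $T$ is embedded in a tournament, and let $U$ be a set of unoccupied vertices. Consider some components of $T-T'$, with $f$ vertices in total and at most $d$ vertices each. Suppose that for each outcomponent (incomponent) among them, the image of its neighbour in $T'$ has at least $f+2d$ outneighbours (inneighbours) in $U$. Then the embedding extends to these components using only vertices of $U$. In particular, $3f$ such neighbours always suffice.
\end{lemma}

\begin{proof}
Embed the components in turn. When we reach a component $C$, the relevant neighbourhood still has at least $|C|+2d\ge3|C|$ unoccupied vertices in $U$.
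\end{proof}

\section{Embedding trees of arbitrary order}\label{sec:any}

We first show that outbranchings can be grown from a suitable set of roots at a cost of two vertices per vertex.

\begin{lemma}\label{median}
Let $h\ge1$ and $y\ge0$ be integers, and let $G$ be a tournament on at least $\max\{h,2(h+y-1)\}$ vertices. Then $G$ has a set $K$ of $h$ vertices with the following property. Any family of disjoint outbranchings with at most $y$ non-root vertices in total can be embedded in $G$, with the roots at any prescribed distinct vertices of $K$ and all other vertices outside $K$.
\end{lemma}

\begin{proof}
Take a \emph{median order} $v_1,v_2,\dots$ of $G$, that is, an order with as many forward edges as possible. For $i<j$, at least half of $v_{i+1},\dots,v_j$ are outneighbours of $v_i$, since otherwise moving $v_i$ to just after $v_j$ would improve the order.

Let $K:=\{v_1,\dots,v_h\}$ and regard all of $K$ as occupied. We embed the non-root vertices one at a time, each after its parent. We maintain the property that, for every $\ell$, the $\ell$th occupied vertex in the order has index at most $2\ell-1$.

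Suppose that $u\le h+y-1$ vertices are occupied, and that the next vertex has its parent at the $\ell$th of these, $v_i$. Then $2u\le|G|$, and $v_i$ has at least $(2u-i)/2>u-\ell$ outneighbours among $v_{i+1},\dots,v_{2u}$. Only $u-\ell$ occupied vertices follow $v_i$, so one of these outneighbours is unoccupied, and we use it. For $j\le u$ the index of the $j$th occupied vertex does not increase, and the last occupied vertex has index at most $2u$. So the property is maintained.
\end{proof}

The next lemma is the key result of this section. It shows that the error in Sumner's bound for $T$ is controlled by the largest overhead of a single piece of $T$, rather than by the sum of the overheads.

\begin{lemma}\label{split}
Let $r\ge0$ be an integer, let $T$ be a directed tree on $n\ge2$ vertices, and let $H$ be a subtree of $T$. Suppose that $H$ is $(|H|+r)$-unavoidable, and that every subtree $C$ of $T-H$ is $(|C|+r)$-unavoidable. Then $T$ is $2(n-1+r)$-unavoidable.
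\end{lemma}

\begin{proof}
Let $G$ be a tournament on exactly $2(n-1+r)$ vertices, and put
$$A:=\{v: d^+(v)\ge n-1+r\},\qquad B:=\{v: d^-(v)\ge n-1+r\}.$$
These sets are non-empty and partition $V(G)$. Let $y$ and $z$ be the numbers of vertices in the outcomponents and in the incomponents of $H$ respectively. Set
$$j_A:=\lfloor|A|/2\rfloor-z+1,\qquad j_B:=\lfloor|B|/2\rfloor-y+1.$$
Then $j_A+j_B\ge n+r-y-z=|H|+r$. So there are integers $h_A,h_B\ge0$ with sum $|H|+r$ such that $h_A\le\max\{j_A,0\}$ and $h_B\le\max\{j_B,0\}$.

If $h_B\ge1$, then $|B|\ge\max\{h_B,2(h_B+y-1)\}$, and we let $K_B$ be the set of $h_B$ vertices given by Lemma~\ref{median} in $G[B]$. Otherwise let $K_B:=\emptyset$. Define $K_A\subseteq A$ in the same way, using the dual of Lemma~\ref{median} with $h_A$ and $z$. Embed $H$ in $G[K_A\cup K_B]$.

Consider the vertices of $T-H$ which can be reached by a directed path that starts at a vertex embedded in $K_B$ and otherwise avoids $H$. They lie in outcomponents of $H$, so there are at most $y$ of them. By Lemma~\ref{median} we can extend the embedding to them within $B\sm K_B$. Dually, we embed within $A\sm K_A$ all vertices of $T-H$ from which a directed path leads, outside $H$, to a vertex embedded in $K_A$. Let $T'$ be the subtree now embedded.

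By construction, every outcomponent of $T'$ is attached to a vertex embedded in $A$, and every incomponent to a vertex embedded in $B$. Embed these components in turn, using any unoccupied vertices of $G$. When we reach a component $C$, the relevant neighbourhood has at least $n-1+r$ vertices. At most $n-|C|-1$ of these are occupied, which leaves at least $|C|+r$. So $C$ can be embedded there.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{cater}]
We may assume that $n\ge3$. Let $H$ be the path formed by the non-leaf vertices of the caterpillar. If $|H|$ is odd, lengthen $H$ by a leaf adjacent to one of its ends. Then $H$ is $|H|$-unavoidable by Theorem~\ref{paths}, and all remaining components are single vertices. Apply Lemma~\ref{split} with $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alln}(i)]
Let $G$ be a tournament on at least $12n/5+3$ vertices, and put
$$r:=\lfloor|G|/2\rfloor-n+1\ge\frac n5+2,\qquad d:=\left\lfloor\frac{16r+47}{26}\right\rfloor\ge\frac{8r+11}{13}.$$
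Then $d\ge3$ and $5(d-3)\ge(8n-60)/13>3n/5-9$. By Theorem~\ref{dh}(ii), every tree on $c\le d$ vertices is $(c+r)$-unavoidable.

Let $H$ be a $d$-core of $T$, with $m$ vertices and $\ell$ leaves. If $m=1$ or $m+3\ell\le2r+4$, then $H$ is $(m+r)$-unavoidable by Theorem~\ref{dh}(i), and $G$ contains $T$ by Lemma~\ref{split}.

So we may assume that $m\ge2$ and $m\ge2r+5-3\ell\ge2n/5+9-3\ell$. Proposition~\ref{core} gives $\ell d\le n-m$, so $\ell(d-3)\le3n/5-9$. Hence $\ell\le4$ and $m\ge2n/5-3$. By Proposition~\ref{core} again, $T$ has $k\le n-m\le3n/5+3$ leaves. Thus $3(n+k)/2-2\le|G|$, and $G$ contains $T$ by Theorem~\ref{dh}(i).
\end{proof}

\section{Dominating sets and their applications to embedding trees}\label{sec:dom}

We now show how to set aside room for all the incomponents of a core before the core has been embedded.

\begin{lemma}\label{dom}
Let $N\ge100$ and $z\ge0$. Every tournament $G$ on at most $N$ vertices has a set $R$ of at most $2z+\sqrt{5N\log N}$ vertices such that each vertex outside $R$ has at least $z$ inneighbours in $R$.
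\end{lemma}

\begin{proof}
Let $\lambda:=\sqrt{N\log(N+2)/2}$ and $t:=2z+2\lambda+1$. As $N\ge100$, we have $t+\lambda\le2z+\sqrt{5N\log N}$. If $|G|\le t$ we take $R:=V(G)$, so assume that $|G|>t$.

Apply the minimax theorem to the skew-symmetric adjacency matrix of a tournament. It gives a probability distribution $p$ on the vertices with $p(N^-(v))\ge p(N^+(v))$ for every $v$, that is,
\begin{equation}\label{lottery}
p(N^-(v))\ge(1-p(v))/2.
\end{equation}

We build a function $w:V(G)\to[0,1]$ of total weight $t$, starting from $w=0$. Take a distribution $p$ satisfying~\eqref{lottery} for the subtournament induced by $\{v:w(v)<1\}$. Add to $w$ the largest multiple of $p$ which keeps every value at most $1$ and the total at most $t$. Repeat this until the total is $t$. Every round but the last raises some value to $1$, so the process ends. A vertex with $w(v)<1$ at the end took part in every round, so by~\eqref{lottery}
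$$w(N^-(v))\ge(t-w(v))/2\ge z+\lambda.$$

Put each vertex $v$ into $R$ independently with probability $w(v)$. By Hoeffding's inequality~\cite{Hoe}, a sum of at most $N$ independent indicator variables exceeds its mean by more than $\lambda$ with probability at most $e^{-2\lambda^2/N}=1/(N+2)$, and the same bound holds for the lower tail. So with positive probability $|R|\le t+\lambda$ and every $v$ with $w(v)<1$ has at least $z$ inneighbours in $R$. Every vertex with $w(v)=1$ lies in $R$, so such a set $R$ is as required.
\end{proof}

\begin{lemma}\label{reserve}
Let $T$ be a directed tree on $n$ vertices, let $d:=\lceil\sqrt n/2\rceil$, and let $H$ be a $d$-core of $T$. Let $T^+$ consist of $H$ and its outcomponents. Let $G$ be a tournament on at most $N$ vertices, where $N\ge100$, and put $\rho:=\sqrt{5N\log N}$.
\begin{itemize}
\item[(i)] There is a subtournament $G'$ with $|G'|\ge|G|-2(n-|T^+|)-4d-\rho$ such that every copy of $T^+$ in $G'$ extends to a copy of $T$ in $G$.
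\item[(ii)] If $|G|\ge2n-|H|/2+7\sqrt n+8+2\rho$, then $G$ contains a copy of $T$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), let $R$ be given by Lemma~\ref{dom} with $z:=n-|T^+|+2d$, and let $G':=G-R$. By Lemma~\ref{extend}, the incomponents of $H$ can be added within $R$ to any copy of $T^+$ in $G'$.

For (ii), apply the dual argument inside $G'$ to set aside room for the outcomponents. This leaves a subtournament $G''$ in which every copy of $H$ extends to a copy of $T$ in $G$, and
$$|G''|\ge|G|-2(n-|H|)-8d-2\rho\ge3|H|/2+3\sqrt n.$$
By Proposition~\ref{core}, $H$ has at most $2\sqrt n$ leaves. So $G''$ contains $H$ by Theorem~\ref{dh}(i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{alln}(ii)]
By Theorem~\ref{es} we may assume that $12\sqrt{n\log n}<n$. Then $n\ge900$, and we may assume that the tournament has at most $N:=3n$ vertices. For $n\ge900$ we have $2\sqrt{5N\log N}\le9\sqrt{n\log n}$ and $7\sqrt n+8\le3\sqrt{n\log n}$. So Lemma~\ref{reserve}(ii) applies.
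\end{proof}

\section{Embedding trees whose core tree is small}\label{sec:small}

Lemma~\ref{reserve}(i) reduces the problem to cores which have only outcomponents. If such a core is small and the tree is not close to a star, then slightly fewer than $2|T|$ vertices are enough.

\begin{lemma}\label{stable}
Let $d\ge1$ and $\gamma\ge12d$ be integers. Let $T$ be a directed tree on $t$ vertices with a subtree $H$ such that $|H|\le\gamma/2$ and every component of $T-H$ is an outcomponent with at most $d$ vertices. Suppose that each vertex of $H$ is adjacent to fewer than $t-320\gamma$ single-vertex components of $T-H$. Then $T$ is $(2t-\gamma/6)$-unavoidable.
\end{lemma}

\begin{proof}
Note that $t>320\gamma$. Take a tournament on at least $2t-\gamma/6$ vertices. If at least $3|H|$ of its vertices have outdegree at least $t+2d$, then we embed $H$ among them and finish by Lemma~\ref{extend}. Otherwise we delete these vertices, and put $s:=t-5\gamma/6$. The remaining tournament $G$ has at least $2s$ vertices, and every outdegree in $G$ is at most $s+\gamma$.

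Let $x$ be a vertex of maximum outdegree in $G$, and call a vertex \emph{flexible} if it is $23\gamma$-flexible. By Lemma~\ref{flex}, each of $N^+(x)$ and $N^-(x)$ has at least $t-2\gamma$ vertices, of which at least $s/2-111\gamma\ge48\gamma$ are flexible.

We next choose a forest $F$ to be embedded last. Root $T$ in $H$, and let $q$ be a vertex farthest from the root among those with at least $10\gamma$ proper descendants. Then $q\in H$, and each component of $T-q$ below $q$ has at most $10\gamma$ vertices. Among these components, either the incomponents or the outcomponents of $q$ have at least $5\gamma$ vertices in total. Let $F$ be the union of a minimal family of components of that kind with $|F|\ge5\gamma$. Then $|F|\le10\gamma$.

Let $J:=N^-(x)$ if $F$ consists of outcomponents of $q$, and $J:=N^+(x)$ otherwise. We shall embed $F$ in the other neighbourhood of $x$, and make room for it by sending part of $T-F$ to $J$. Let $H':=H-F$. Every component of $T-F-H'$ is a component of $T-H$.

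\medskip\noindent\emph{Step 1.} Embed $q$ to $x$. By Lemma~\ref{extend}, we can embed the rest of $H'$ in flexible vertices.

\medskip\noindent\emph{Step 2.} Consider the components of $T-F-H'$ other than the single vertices adjacent to $q$. Together they have more than $320\gamma-|F|-|H|>44\gamma$ vertices. We embed them one at a time, each with at least half of its vertices in $J$, and stop as soon as at least $22\gamma$ vertices of $J$ are occupied. So we stop before the components run out.

To see that this is possible, suppose that we have not yet stopped, and let $C$ be the next component. Fewer than $45\gamma$ vertices are occupied in all, and every flexible vertex has at least $\gamma\ge3d$ unoccupied inneighbours and at least $3d$ unoccupied outneighbours in $J$. If $C$ is attached to a vertex of $H'-q$, then we can embed all of $C$ in $J$. If $C$ is attached to $q$, then $|C|\ge2$. In this case we embed the neighbour of $q$ in $C$ to an unoccupied flexible vertex of $N^+(x)$, and the rest of $C$ in $J$ by Lemma~\ref{extend}.

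\medskip\noindent\emph{Step 3.} Suppose that $f$ vertices of $T-F$ remain unembedded. Each vertex of $H'$ has been embedded to a vertex of outdegree at least $s-4\gamma\ge t-5\gamma+2d$. At most $t-5\gamma-f$ vertices are occupied, so at least $f+2d$ of these outneighbours are unoccupied. So Lemma~\ref{extend} completes the embedding of $T-F$.

\medskip\noindent\emph{Step 4.} At most $t-|F|-22\gamma$ occupied vertices lie outside $J$. So the other neighbourhood of $x$ contains at least $|F|+20\gamma\ge3|F|$ unoccupied vertices, and we can embed $F$ there.
\end{proof}

\section{Embedding trees with one or two large fans}\label{sec:fans}

In this section we prove the conjecture of Havet and Thomass\'e for trees in which one or two fans contain almost all the vertices. Throughout, $\mu\ge2$ is an integer. We begin with almost-regular tournaments, where only the outdegree of the centre of the fan matters.

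\begin{lemma}\label{regularfan}
Let $T$ be a directed tree consisting of an outfan of size $b\ge64\mu$ at $q$ and at most $\mu$ other vertices. Let $D$ be the outdegree of $q$ in $T$. Then $T$ is contained in every tournament on at least $2D$ vertices in which every outdegree is at most $b+\mu$.
\end{lemma}

\begin{proof}
Let $x$ be a vertex of maximum outdegree, so $d^+(x)\ge D$. By Lemma~\ref{flex} with $s=D$ and $\gamma=\mu$, we have $d^-(x)\ge3\mu$, and $N^+(x)$ contains at least $D/2-31\mu\ge\mu$ vertices which are $3\mu$-flexible.

Embed $q$ to $x$, and embed the $D-b<\mu$ outneighbours of $q$ outside the fan to $3\mu$-flexible vertices of $N^+(x)$. By Lemma~\ref{extend}, all remaining vertices outside the fan can be embedded in $N^-(x)$. This leaves at least $b$ unoccupied outneighbours of $x$ for the fan.
\end{proof}

\begin{lemma}\label{onefan}
Let $T$ be a directed tree with $n$ vertices and $k$ leaves, consisting of an outfan of size $b\ge64\mu$ at $q$ and at most $\mu$ other vertices. Then $T$ is $(n+k-1)$-unavoidable.
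\end{lemma}

\begin{proof}
Let $G$ be a tournament with $|G|\ge n+k-1\ge2b$, and let $Z:=\{v:d^-(v)<3\mu\}$. Every vertex of $Z$ has outdegree at least $2b-3\mu\ge n+2\mu$.

Let $D$ be the outdegree of $q$ in $T$. Let $T_0$ be the inbranching formed by all vertices from which $q$ can be reached by a directed path, and suppose that it has $n_0$ vertices and $k_0$ leaves other than $q$. Each of these $k_0$ leaves is a leaf of $T$ or separates one from $q$, and each outcomponent of $q$ contains a leaf of $T$. So $k\ge k_0+D$. Also $n\ge n_0+D$.

Suppose that $|Z|\ge n_0+k_0$. Then $G[Z]$ contains $T_0$ by Theorem~\ref{dh}(iii). Every component of $T-T_0$ is an outcomponent with at most $\mu$ vertices, so Lemma~\ref{extend} completes the embedding.

So we may assume that $|Z|\le n_0+k_0-1$, and hence that $|G-Z|\ge2D$. If every vertex outside $Z$ has outdegree at most $b+\mu$, then $G-Z$ contains $T$ by Lemma~\ref{regularfan}. Otherwise there is a vertex $v$ with $d^-(v)\ge3\mu$ and $d^+(v)>b+\mu$. Embed $q$ to $v$, then the other vertices outside the fan by Lemma~\ref{extend}, and finally the fan.
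\end{proof}

\begin{lemma}\label{twofans}
Let $T$ be a directed tree with $n$ vertices and $k$ leaves, consisting of an infan of size $a\ge64\mu$ at $p$, an outfan of size $b\ge64\mu$ at $q$, and a subtree $M$ on at most $\mu$ vertices. (We allow $p=q$.) Then $T$ is $(n+k-1)$-unavoidable.
\end{lemma}

\begin{proof}
Let $G$ be a tournament with $|G|\ge n+k-1\ge2(a+b)$, and put $n':=a+b+\mu\ge n$. By Hall's theorem, an embedding of $M$ which maps $q$ to $u$ and $p$ to $w$ extends to an embedding of $T$ provided that
\begin{equation}\label{hall}
d^+(u)\ge b+\mu,\qquad d^-(w)\ge a+\mu,\qquad|N^+(u)\cup N^-(w)|\ge n'.
\end{equation}
Define
$$Y:=\{v:d^+(v)\le b+\mu\},\quad Z:=\{v:d^-(v)\le a+\mu\},\quad W:=V(G)\sm(Y\cup Z).$$
Vertices of $Y$ have indegree at least $2a+b-\mu-1\ge n'$, and dually vertices of $Z$ have outdegree at least $n'$. In particular $Y$ and $Z$ are disjoint.

Let $D^+$ be the outdegree of $q$ and $D^-$ the indegree of $p$ in $T$. If $|Y|\ge2D^+$, then Lemma~\ref{regularfan} embeds all of $T$ but the infan in $G[Y]$. The image of $p$ has indegree at least $n$, so the infan can be added. By this argument and its dual, we may assume that
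\begin{equation}\label{YZ}
|Y|\le2D^+-1\le2b+2\mu\quad\text{and}\quad|Z|\le2D^--1\le2a+2\mu.
\end{equation}

\medskip\noindent{\bf Case 1: $|W|\ge31\mu$.}

We embed $M$ within $W$, so only the last inequality of~\eqref{hall} needs attention. If at least $3\mu$ vertices of $W$ have outdegree at least $n'$, then any embedding of $M$ among them will do. The same holds for indegrees. So we may assume that there is a set $W_0\subseteq W$ of more than $25\mu$ vertices whose indegrees and outdegrees are all less than $n'$. All these degrees are then at least $|G|-n'\ge n'-2\mu$.

Choose $u\in W_0$ with at least $6\mu$ inneighbours and at least $6\mu$ outneighbours in $W_0$, and let
$$X:=\{w\in W_0:|N^+(u)\cup N^-(w)|<n'\}.$$
Note that $u\notin X$. If $|X|<3\mu$, embed $q$ to $u$ and the rest of $M$ in $W_0\sm X$ by Lemma~\ref{extend}. Then~\eqref{hall} holds.

If $|X|\ge3\mu$, embed $M$ in $G[X]$, with $q$ mapped to $w_1$ and $p$ to $w_2$, say. For each $w\in X$, both $N^-(w)\sm N^+(u)$ and $N^+(u)\sm N^-(w)$ have fewer than $2\mu$ vertices. So $|N^-(w_1)\sm N^-(w_2)|<4\mu$. Hence $|N^+(w_1)\cup N^-(w_2)|\ge|G|-4\mu\ge n'$, as required.

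\medskip\noindent{\bf Case 2: $|W|<31\mu$, and $T$ has no directed path from $p$ to $q$.}

By~\eqref{YZ} we have $|Y|\ge2b-33\mu\ge95\mu$, and likewise $|Z|\ge95\mu$. The number of edges from $Y$ to $Z$ is at most
$$|Y|(b+\mu)-\binom{|Y|}{2}\le18\mu|Y|.$$
So all but at most $36\mu$ vertices of $Z$ have more than $|Y|/2$ outneighbours in $Y$.

Some edge of $M$ is directed from the side containing $q$ to the side containing $p$. Embed the side containing $q$ among those vertices of $Z$ which have more than $|Y|/2$ outneighbours in $Y$. Then embed the other side in $Y$ by Lemma~\ref{extend}. The image of $q$ has outdegree at least $n'$ and the image of $p$ has indegree at least $n'$, so~\eqref{hall} holds.

\medskip\noindent{\bf Case 3: $|W|<31\mu$, and $T$ has a directed path $P$ from $p$ to $q$.}

The $D^+$ outcomponents of $q$ and the $D^-$ incomponents of $p$ are disjoint from each other and from $P$, and each contains a leaf of $T$. So $n\ge|P|+D^++D^-$ and $k\ge D^++D^-$. Together with~\eqref{YZ} this gives $|W|\ge|P|$. If $p=q$, embed this vertex in $W$ and the rest of $M$ by Lemma~\ref{extend}; then~\eqref{hall} holds. So assume that $p\ne q$.

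Suppose that some $u\in W$ has at least $3\mu$ inneighbours in $Y$. Embed $q$ to $u$, the incomponents of $q$ in $M$ within $N^-(u)\cap Y$, and its outcomponents in $M$ within $N^+(u)$. Then $p$ is embedded in $Y$, so~\eqref{hall} holds. By this argument and its dual, we may assume that every vertex of $W$ has fewer than $3\mu$ inneighbours in $Y$ and fewer than $3\mu$ outneighbours in $Z$.

Now embed $P$ in $G[W]$ by Theorem~\ref{paths}, and the rest of $M$ by Lemma~\ref{extend}. If $u$ and $w$ are the images of $q$ and $p$, then
$$|N^+(u)\cup N^-(w)|\ge|Y|+|Z|-6\mu\ge|G|-37\mu\ge n'.$$
So~\eqref{hall} holds once more.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Let $\eps:=10^{-8}$, and let $G$ be a tournament on at least $\max\{n+k-1,(2-\eps)n\}$ vertices. We may assume that $|G|\le N:=2n$. Put
$$d:=\lceil\sqrt n/2\rceil,\quad\rho:=\sqrt{5N\log N},\quad\gamma:=\lceil24\eps n\rceil,\quad\mu:=\lfloor n/5000\rfloor.$$
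Since $n\ge10^{18}$, we have $\sqrt n\le\eps n/10$ and $\rho\le2.1\eps n$. It follows that
\begin{equation}\label{constants}
7\sqrt n+8+2\rho\le5\eps n,\quad4d+\rho\le3\eps n,\quad\gamma\ge12d,\quad640\gamma\le\mu.
\end{equation}

Let $H$ be a $d$-core of $T$. If $|H|\ge12\eps n$, then $G$ contains $T$ by Lemma~\ref{reserve}(ii) and~\eqref{constants}. So we may assume that $|H|\le\gamma/2$.

Let $T^+$ consist of $H$ and its outcomponents, and let $T^-$ consist of $H$ and its incomponents. By Lemma~\ref{reserve}(i) and~\eqref{constants}, there is a subtournament $G'$ with
$$|G'|\ge2|T^+|-4\eps n\ge2|T^+|-\gamma/6$$
in which every copy of $T^+$ extends to a copy of $T$ in $G$. So we are done by Lemma~\ref{stable}, unless some vertex of $H$ is adjacent to at least $|T^+|-320\gamma$ single-vertex outcomponents. We may therefore assume that $T$ has an outfan, possibly empty, of size $b\ge|T^+|-320\gamma$. Dually, we may assume that $T$ has an infan of size $a\ge|T^-|-320\gamma$. As $|T^+|+|T^-|\ge n$, at most $640\gamma\le\mu$ vertices of $T$ lie outside these two fans.

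If $a,b\ge64\mu$, then $G$ contains $T$ by Lemma~\ref{twofans}. Otherwise we may assume by duality that $a<64\mu$. Then at most $65\mu$ vertices lie outside the outfan, and
$$b\ge n-65\mu\ge4935\mu\ge64\cdot65\mu.$$
So $G$ contains $T$ by Lemma~\ref{onefan}, applied with $65\mu$ in place of $\mu$. \qed

\begin{thebibliography}{99}

\bibitem{AL} J.~Ai and X.~Lian, An improved finite bound for oriented trees in tournaments, arXiv:2608.11667 (2026).

\bibitem{BM1} A.~Benford and R.~Montgomery, Trees with few leaves in tournaments, \emph{J. Combin. Theory Ser. B} \textbf{155} (2022), 141--170.

\bibitem{BM2} A.~Benford and R.~Montgomery, Trees with many leaves in tournaments, arXiv:2207.06384 (2022).

\bibitem{DH} F.~Dross and F.~Havet, On the unavoidability of oriented trees, \emph{J. Combin. Theory Ser. B} \textbf{151} (2021), 83--110.

\bibitem{ES} A.~El Sahili, Trees in tournaments, \emph{J. Combin. Theory Ser. B} \textbf{92} (2004), 183--187.

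\bibitem{FLC} L.~Fan, J.~Lu and Y.~Chen, A near-linear upper bound for Burr's conjecture, arXiv:2609.18175 (2026).

\bibitem{FR} D.~C.~Fisher and J.~Ryan, Tournament games and positive tournaments, \emph{J. Graph Theory} \textbf{19} (1995), 217--236.

\bibitem{HT} R.~H\"aggkvist and A.~Thomason, Trees in tournaments, \emph{Combinatorica} \textbf{11} (1991), 123--130.

\bibitem{H} F.~Havet, On unavoidability of trees with $k$ leaves, \emph{Graphs Combin.} \textbf{19} (2003), 101--110.

\bibitem{HTh} F.~Havet and S.~Thomass\'e, Median orders of tournaments: a tool for the second neighborhood problem and Sumner's conjecture, \emph{J. Graph Theory} \textbf{35} (2000), 244--256.

\bibitem{HTpaths} F.~Havet and S.~Thomass\'e, Oriented Hamiltonian paths in tournaments: a proof of Rosenfeld's conjecture, \emph{J. Combin. Theory Ser. B} \textbf{78} (2000), 243--273.

\bibitem{Hoe} W.~Hoeffding, Probability inequalities for sums of bounded random variables, \emph{J. Amer. Statist. Assoc.} \textbf{58} (1963), 13--30.

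\bibitem{KMO} D.~K\"uhn, R.~Mycroft and D.~Osthus, A proof of Sumner's universal tournament conjecture for large tournaments, \emph{Proc. London Math. Soc.} \textbf{102} (2011), 731--766.

\bibitem{R} L.~R\'edei, Ein kombinatorischer Satz, \emph{Acta Litt. Sci. Szeged} \textbf{7} (1934), 39--43.

\bibitem{RW} K.~B.~Reid and N.~C.~Wormald, Embedding oriented $n$-trees in tournaments, \emph{Studia Sci. Math. Hungar.} \textbf{18} (1983), 377--387.

\bibitem{RS} O.~Riordan and A.~Scott, A short proof of the Erd\H{o}s--S\'os conjecture, arXiv:2609.15893 (2026).

\bibitem{SSW} G.~Santos, M.~Stein and E.~Williams, Are trees really just butterflies in disguise?, arXiv:2609.09142 (2026).

\end{thebibliography}

\end{document}
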